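\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,a4}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\cS{\mathcal S}
\def\cB{\mathcal B}
\def\ep{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{The Boyd theorem for quasi-Banach function spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a non-degenerate Calder\'on-Zygmund operator, such as the Hilbert transform or a single Riesz transform, is bounded on a quasi-Banach function space $X$ with the Fatou property if and only if the generalized Boyd indices satisfy $0<\beta_X\le\alpha_X<1$. No rearrangement invariance, convexity or order continuity is assumed. As a consequence, we characterize the boundedness of these operators on the weighted Lorentz spaces $\Lambda^p_u(w)$ and $\Lambda^{p,\infty}_u(w)$ for every $0<p<\infty$ and in every dimension. This settles the case $p\le1$ left open by Agora, Antezana, Carro and Soria.
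\end{abstract}

\maketitle

\section{Introduction and motivation}

The action of the Hardy-Littlewood maximal operator $M$ and of the Hilbert transform $H$ on a rearrangement invariant (r.i.) space $X$ is governed by the Boyd indices $\beta_X\le\alpha_X$. By the theorems of Lorentz-Shimogaki and Boyd (see \cite{BS}, and \cite{MS} for quasi-Banach spaces),
$$
M:X\to X\iff\alpha_X<1,\qquad\qquad H:X\to X\iff 0<\beta_X\le\alpha_X<1.
$$
Lerner and P\'erez \cite{LP} extended the first equivalence to quasi-Banach function spaces which are not r.i. Agora, Antezana, Carro and Soria \cite[Theorem 4.7]{AACS} extended the second one to the weighted Lorentz spaces $\Lambda^p_u(w)$ on $\R$, provided that $p>1$. For $p\le1$ their work leaves open whether the boundedness of $H$ forces $\alpha_X<1$. Here we prove the second equivalence in the generality of the first.

By a \emph{quasi-Banach function space} we mean a complete quasi-normed space $X\neq\{0\}$ of complex measurable functions on $\R^n$ with the following two properties, where $\|f\|=\|f\|_X$ is taken to be $\infty$ if $f\notin X$:
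\begin{itemize}
\item if $|g|\le|f|$, then $\|g\|\le\|f\|$;
\item (Fatou property) if $0\le f_k\uparrow f$, then $\|f_k\|\uparrow\|f\|$.
\end{itemize}
A linear operator $T$ is called bounded on $X$ if $\|Tf\|\lesssim\|f\|$ for all $f\in X\cap L^\infty_c$, where $L^\infty_c$ is the class of bounded functions with compact support (see Remark~\ref{ext} for general $f$).

The indices are defined through the local maximal operator
$$
m_tf(x)=\sup_{Q\ni x}(f\chi_Q)^*(t|Q|),\qquad 0<t<1,
$$
the supremum being over cubes with sides parallel to the axes. If we write $E^{(t)}=\{M\chi_E>t\}$, then
\begin{equation}\label{level}
\{m_tf>\lambda\}=\{|f|>\lambda\}^{(t)}.
\end{equation}
Set $\Phi(t)=\sup_{\|f\|=1}\|m_tf\|$, $\varphi(t)=\inf_{\|f\|=1}\|m_tf\|$, and
$$
\alpha_X=\limsup_{t\to0^+}\frac{\log\Phi(t)}{\log(1/t)},\qquad
\beta_X=\liminf_{t\to0^+}\frac{\log\varphi(t)}{\log(1/t)}.
$$
The upper index is that of \cite{LP}, and the function $\varphi$ was introduced by Lerner \cite{L24}. Since $|E^{(t)}|\approx|E|/t$, these are the classical indices when $X$ is r.i.

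A \emph{Calder\'on-Zygmund operator} is a bounded operator on $L^2(\R^n)$ such that $Tf(x)=\int K(x,y)f(y)\,dy$ off the support of $f\in L^\infty_c$, where $|K(x,y)|\lesssim|x-y|^{-n}$ and, for some $0<\delta\le1$,
$$
|K(x,y)-K(x',y)|+|K(y,x)-K(y,x')|\lesssim\frac{|x-x'|^\delta}{|x-y|^{n+\delta}},\qquad |x-x'|\le\tfrac12|x-y|.
$$

\begin{definition}\label{nd}
Such an operator is \emph{non-degenerate} if there are $c_0,L_0>0$ with the following property. For every $x\in\R^n$ and $r>0$ there are points $x=x_0,x_1,\dots,x_l=x$, with $1\le l\le L_0$, such that
$$
|x_i-x_{i-1}|\ge r\quad\mbox{and}\quad|K(x_i,x_{i-1})|\ge c_0r^{-n},\qquad 1\le i\le l.
$$
\end{definition}

Stein's condition \cite[p.~210]{St}, that $|K(x+te,x)|\gtrsim|t|^{-n}$ for a fixed direction $e$ and all real $t\ne0$, gives such chains with $l=2$. Thus $H$, each Riesz transform and the Beurling transform are non-degenerate.

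A family $\cS$ of cubes is \emph{$\eta$-sparse} if there are pairwise disjoint sets $E_Q\subset Q$ with $|E_Q|\ge\eta|Q|$. With $\av f_Q=|Q|^{-1}\int_Qf$, we write
$$
A_\cS f=\sum_{Q\in\cS}\av{|f|}_Q\chi_Q,\qquad M_\cS f=\sup_{Q\in\cS}\av{|f|}_Q\chi_Q .
$$

\begin{theorem}\label{main}
Let $X$ be a quasi-Banach function space on $\R^n$ and let $T$ be a non-degenerate Calder\'on-Zygmund operator. The following are equivalent:
\begin{enumerate}
\item[(i)] $T$ is bounded on $X$.
\item[(ii)] $\alpha_X<1$ and $\beta_X>0$.
\item[(iii)] For each $\eta>0$, the operators $A_\cS$ with $\cS$ $\eta$-sparse are uniformly bounded on $X$.
\item[(iv)] Every Calder\'on-Zygmund operator is bounded on $X$.
\end{enumerate}
In particular, if $T$ is bounded on $X$, then so is $M$.
\end{theorem}

Apart from \cite{AACS}, the closest earlier results concern \emph{Banach} function spaces. Rutsky \cite{R18} proved that the Riesz transforms are all bounded on such a space if and only if $M$ is bounded on $X$ and on its associate $X'$. By \cite{LP,L24}, the latter condition is equivalent to (ii). A single non-degenerate operator was treated by Rutsky \cite{R14} for $r$-convex and $s$-concave spaces, $1<r<s<\infty$, and by Nieraeth \cite[Theorem A]{N} for order continuous ones. Nieraeth's theorem needs no regularity of the kernel. More recently, Sawano, Izuki and Noi \cite{SIN} characterized the boundedness of $M$ on $X$ and $X'$ by a vector-valued maximal inequality, and Lerner \cite{L26} showed that the bound on $X'$ follows from the bound on $X$ if $X$ is $s$-concave. See also \cite{C} for multilinear operators on Banach function spaces.

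The arguments of Rutsky and Nieraeth use duality and the vector-valued extension of $T$. Neither tool is available for a general quasi-Banach lattice, which may fail to be $r$-convex for every $r>0$ \cite{K}. Besides proving Theorem~\ref{main}, we have three aims.

\medskip\noindent
(a) We show that, if $X$ is $r$-convex for some $r>0$, the implication (i)$\Rightarrow$(ii) holds for linear operators with no kernel regularity (Theorem~\ref{convex}). This removes both normability and order continuity from the corresponding implication in \cite[Theorem A]{N}.

\medskip\noindent
(b) We show that, among homogeneous convolution kernels, Definition~\ref{nd} describes exactly the operators for which Theorem~\ref{main} is true (Proposition~\ref{sharp}).

\medskip\noindent
(c) We characterize the boundedness of $T$ on $\Lambda^p_u(w)$ and $\Lambda^{p,\infty}_u(w)$ by geometric conditions on the weights, for all $p>0$ and $n\ge1$ (Theorem~\ref{lorentz}).

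\medskip
Throughout, $|x|$ is the maximum norm, $c_Q$ and $\ell(Q)$ are the centre and side length of $Q$, and $v(E)=\int_Ev$. Implicit constants may depend on $n$, $X$, $T$ and the sparseness parameter, but never on the functions or families of cubes involved. Standard facts on weights and singular integrals can be found in \cite{G}. By the Aoki-Rolewicz theorem and the Fatou property, there is $0<\nu\le1$ such that
\begin{equation}\label{AR}
\Big\|\sum_kf_k\Big\|^\nu\le4\sum_k\|f_k\|^\nu,\qquad f_k\ge0 .
\end{equation}
This is used whenever we sum a geometric series in $X$.

\section{Boyd indices and sparse operators}

We call a family of cubes \emph{dyadic} if it is contained in one dyadic lattice. The three lattice theorem \cite{LN} says that the triples of the cubes of a dyadic lattice form $3^n$ dyadic lattices. Hence every cube $Q$ lies in a cube $\widehat Q$, with $\ell(\widehat Q)\le6\ell(Q)$, from one of $3^n$ fixed lattices. We begin with two standard stopping arguments.

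\begin{lemma}\label{stop}
Let $Q_1,\dots,Q_N$ be cubes, let $f_i\ge0$ be locally integrable and let $f=\sum_if_i$. Each of the estimates
$$
\max_i\av f_{Q_i}\chi_{Q_i}\lesssim\sum_{k=1}^{3^n}M_{\cS_k}f,\qquad
\sum_i\av{f_i}_{Q_i}\chi_{Q_i}\lesssim\sum_{k=1}^{3^n}A_{\cS_k}f
$$
holds for suitable dyadic $\frac12$-sparse families $\cS_k$ of at most $N$ cubes.
\end{lemma}

\begin{proof}
Passing to the cubes $\widehat Q_i$, we may assume that the family is dyadic. Select first its maximal cubes. Once $P$ is selected, select the maximal $Q_i\subset P$ for which
$$
\av f_{Q_i}>2\av f_P,\qquad\mbox{respectively}\qquad\sum_{j:\,Q_i\subset Q_j\subset P}\av{f_j}_{Q_j}>2\av f_P .
$$
In both cases the new cubes cover at most half of $P$, by Chebyshev's inequality. The cubes inside $P$ which lie in none of the new ones contribute at most $2\av f_P\chi_P$ to the maximum, respectively to the sum.
\end{proof}

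Part (a) of the next theorem is due to Lerner and P\'erez \cite{LP}; we include a proof because our axioms for $X$ are minimal. The absorption argument in (b) is modelled on \cite{L24}.

\begin{theorem}\label{indices}
{\rm(a)} $M$ is bounded on $X$ if and only if $\alpha_X<1$.

\noindent{\rm(b)} Conditions {\rm(ii)} and {\rm(iii)} of Theorem~\ref{main} are equivalent. Both hold if $A_\cS$ is bounded uniformly over the finite dyadic $\frac12$-sparse families.
\end{theorem}

\begin{proof}
(a) If $\alpha_X<1$, use $Mf\le\sum_{k\ge1}2^{-k}m_{2^{-k}}f$ and \eqref{AR}. Conversely, Rubio de Francia's function $v=\sum_{k\ge0}(2\|M\|)^{-k}M^k|f|$ satisfies $v\ge|f|$, $\|v\|\lesssim\|f\|$ and $Mv\le2\|M\|v$. The reverse H\"older inequality gives $s>1$, independent of $f$, with $M(v^s)^{1/s}\lesssim v$. Thus $m_tf\lesssim t^{-1/s}v$, and $\alpha_X\le1/s$.

(b) Assume (ii). By the Fatou property it suffices to consider a finite $\eta$-sparse family $\cS$ and $f\in X$. Then $A=A_\cS f\in X$ by (a). Let $x\in Q$. A cube $P\in\cS$ which meets $Q$ and has $\ell(P)>\ell(Q)$ satisfies $|P\cap3Q|\ge|Q|$. So these cubes contribute at most $3^n\av A_{3Q}$ to $A$ on $Q$. The remaining cubes meeting $Q$ lie in $3Q$, and their contribution has integral at most $\eta^{-1}\int_{3Q}Mf$. Therefore
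$$
m_tA\le3^n\big(MA+(\eta t)^{-1}M^2f\big),
$$
and $\varphi(t)\|A\|\lesssim\|A\|+t^{-1}\|f\|$. Since $\varphi(t)\to\infty$ as $t\to0$, we obtain (iii).

Assume now the bound for finite dyadic $\frac12$-sparse families. By Lemma~\ref{stop} and the Fatou property, $M$ is bounded and, for countable families,
\begin{equation}\label{l1}
\Big\|\sum_i\av{f_i}_{Q_i}\chi_{Q_i}\Big\|\lesssim\Big\|\sum_if_i\Big\|,\qquad f_i\ge0 .
\end{equation}
Let $0\le f\in L^\infty_c$, $\Omega_k=\{f>2^k\}$ and $\tau=2^{-n-1}$. Let $U_{k,j}$ be the union of the maximal dyadic cubes $Q$ with $|Q\cap\Omega_k|>\tau^j|Q|$. It contains $\Omega_k$ up to a null set. For $j\ge2$, at most half of each such $Q$ lies in $U_{k,j-1}$. Apply \eqref{l1} to the functions $2^k\chi_{Q\setminus U_{k,j-1}}$, for $k\in\mathbb Z$ and $2\le j\le J+1$. By \eqref{level} their sum is at most $2m_tf$, with $t=\tau^{J+1}$, while the sum on the left of \eqref{l1} is at least $Jf/2$. Hence $J\|f\|\lesssim\|m_tf\|$. This extends to all $f\in X$ by the Fatou property, and so $\varphi(t)\to\infty$.

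Finally, $(E^{(t)})^{(s)}\subset E^{(cst)}$ for some $c=c_n\le1$. Indeed, let $x\in Q$ and $|Q\cap E^{(t)}|>s|Q|$. If $E$ has density greater than $t$ in a larger cube meeting $Q$, then $M\chi_E(x)>3^{-n}t$. Otherwise the weak type of $M$ gives $s|Q|\lesssim t^{-1}|E\cap3Q|$. Consequently $m_sm_tf\le m_{cst}f$ and $\varphi(cst)\ge\varphi(s)\varphi(t)$. If $\varphi(t_0)\ge2$, then $\varphi((ct_0)^k)\ge2^k$ for all $k$, and therefore $\beta_X>0$.
\end{proof}

\section{The case of $r$-convex spaces}

We first introduce two constants that are also used in the general case. Suppose that, uniformly in the cube $Q$,
\begin{equation}\label{single}
\av{|f|}_Q\|\chi_Q\|\lesssim\|f\|,\qquad f\in X.
\end{equation}
Since $X\ne\{0\}$, this implies $L^\infty_c\subset X\subset L^1_{\rm loc}$. Fix $0<\eta\le\frac12$ and $N\in\mathbb N$. Let $\mu_N$ and $\kappa_N=\kappa_N(\eta)$ be the best constants in
$$
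\|M_{\cS}f\|\le\mu_N\|f\|,\qquad
\Big\|\sum_{i}a_i\chi_{Q_i}\Big\|\le\kappa_N\Big\|\sum_{i}a_i\chi_{E_i}\Big\| .
$$
Here $\cS$ and $\{Q_i\}$ are arbitrary families of at most $N$ cubes, $a_i\ge0$, and the sets $E_i\subset Q_i$ are pairwise disjoint with $|E_i|\ge\eta|Q_i|$. By \eqref{single} and \eqref{AR}, $1\le\mu_N,\kappa_N<\infty$.

If $\cS$ is $\frac12$-sparse and has at most $N$ cubes, then
\begin{equation}\label{km}
\|A_\cS f\|\le\kappa_N\|M_\cS f\|\le\kappa_N\mu_N\|f\| .
\end{equation}
By Theorem~\ref{indices}, condition (ii) will follow once $\kappa_N$ and $\mu_N$ are bounded independently of $N$. Implicit constants below do not depend on $N$.

The next lemma passes from $\ell^2$ to $\ell^1$ sums. Other ways of doing so, in Banach function spaces, appear in \cite{N,SIN}.

\begin{lemma}\label{square}
Suppose that
$$
\Big\|\Big(\sum_{Q\in\cS}b_Q^2\chi_Q\Big)^{1/2}\Big\|\le\lambda\Big\|\sum_{Q\in\cS}b_Q\chi_{E_Q}\Big\|
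$$
for all $b_Q>0$ and all dyadic $6^{-n}\eta$-sparse families of at most $N$ cubes, with any admissible sets $E_Q$. Then $\kappa_N\lesssim\lambda^2$.
\end{lemma}

\begin{proof}
Replace $Q_i$ by $\widehat Q_i$. At most $6^n/\eta$ indices share the same cube, so after a bounded splitting we have a family $\cS$ as in the statement. Put $A=\sum a_Q\chi_Q$, $f=\sum a_Q\chi_{E_Q}$ and $b_Q^2=a_Q\sum_{P\supset Q}a_P$. Then $A^2\le2\sum b_Q^2\chi_Q$ and $\sum b_Q\chi_{E_Q}\le(Af)^{1/2}$. For every $\ep>0$ it follows that
$$
\|A\|\lesssim\lambda\big(\ep\|A\|+\ep^{-1}\|f\|\big).
$$
As $\|A\|<\infty$, we conclude by taking $\ep$ to be a small multiple of $1/\lambda$.
\end{proof}

\begin{lemma}\label{rdf}
Let $0\le f\in L^\infty_c$ and let $\cS$ be $\frac12$-sparse with at most $N$ cubes. There is $v\in L^\infty_c$ such that $v\ge f$, $\|v\|\lesssim\|f\|$ and, for every cube $Q$,
\begin{equation}\label{carl}
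\sum_{P\in\cS,\,P\subset Q}v(2P)\lesssim\mu_N\,v(Q).
\end{equation}
\end{lemma}

\begin{proof}
Let $\cS'=\{2P:P\in\cS\}$ and $v=\sum_{k\ge0}(2\mu_N)^{-k}M_{\cS'}^kf$. Then $M_{\cS'}v\le2\mu_Nv$, so that $v(2P)\le2^{n+2}\mu_Nv(E_P)$ for $P\in\cS$.
\end{proof}

Recall that $X$ is $r$-convex if $\|(\sum|f_i|^r)^{1/r}\|\lesssim(\sum\|f_i\|^r)^{1/r}$ for all finite sequences.

\begin{theorem}\label{convex}
Let $X$ be $r$-convex for some $r>0$, and let $T$ be a linear operator bounded on $X$. Assume that for each $\ell>0$ there is $z_\ell\in\R^n$ such that
$$
|Tf|\gtrsim\av f_Q\quad\mbox{on }(Q+z_\ell)\cup(Q-z_\ell)
$$
whenever $\ell(Q)=\ell$ and $0\le f\in X\cap L^\infty_c$ is supported in $Q$. Then $\alpha_X<1$ and $\beta_X>0$.
\end{theorem}

\begin{proof}
By Kalton's extension of the Grothendieck-Krivine theorem \cite[Theorems 2.2 and 3.3]{K}, a bounded operator from a quasi-Banach lattice into an $r$-convex one satisfies $\|(\sum|Tf_i|^2)^{1/2}\|\lesssim\|(\sum|f_i|^2)^{1/2}\|$. We apply this on the closure of $X\cap L^\infty_c$, once to move each cube $Q$ to $Q+z_{\ell(Q)}$ and once to move it back. We get
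\begin{equation}\label{sq}
\Big\|\Big(\sum_Q\av{f_Q}_Q^2\chi_Q\Big)^{1/2}\Big\|\lesssim\Big\|\Big(\sum_Qf_Q^2\Big)^{1/2}\Big\|
\end{equation}
for finite families of functions $0\le f_Q\in X\cap L^\infty_c$. This implies \eqref{single}, and Lemma~\ref{square} gives $\kappa_N\lesssim1$.

Let $f,\cS,v$ be as in Lemma~\ref{rdf}, with $\cS$ dyadic. For $Q\in\cS$, let $G_Q$ be the set of points of $Q$ which belong to at most $C\mu_N$ cubes of $\cS$ contained in $Q$. If $C$ is large, \eqref{carl} gives $v(G_Q)\ge v(Q)/2$. Also $\sum_Q\chi_{G_Q}\le C\mu_N$, as one sees by considering the largest $Q$ with $x\in G_Q$. Taking $f_Q=v\chi_{G_Q}$ in \eqref{sq}, we obtain $\|M_\cS f\|\lesssim\mu_N^{1/2}\|f\|$. By Lemma~\ref{stop} and the Fatou property, $\mu_N\lesssim\mu_N^{1/2}$, that is, $\mu_N\lesssim1$.
\end{proof}

\section{The Boyd theorem for quasi-Banach function spaces}

From now on $X$ is arbitrary and $T$ is a non-degenerate Calder\'on-Zygmund operator. Given constants $c_1,C_1>0$, we write $P\to P'$ if the cubes $P$ and $P'$ have the same size, $P'\subset C_1P$, $\operatorname{dist}(P,P')\ge\ell(P)$, and there is $z\in\C$ such that
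$$
|z|\ge c_1|P|^{-1},\qquad|K(x,y)-z|\le|z|/4\quad(x\in P',\ y\in P).
$$
In this case, if $f\ge0$ is bounded and supported in $P$, then
\begin{equation}\label{arrow}
|Tf|\ge\tfrac34c_1\av f_P\quad\mbox{on }P'.
\end{equation}

\begin{lemma}\label{chain}
One can fix $c_1,C_1$ so that any two cubes $P,P'$ of the same size whose closures meet (possibly $P=P'$) are joined by a chain $P\to\dots\to P'$ with at least one and at most $L_0$ arrows.
\end{lemma}

\begin{proof}
Use Definition~\ref{nd} with $x=c_{P'}$ and $r=D\ell(P)$. The size condition on $K$ gives $|x_i-x_{i-1}|\approx r$. Let $P_0=P$ and, for $i\ge1$, let $P_i$ be the cube of side $\ell(P)$ centred at $x_i$. On $P_i\times P_{i-1}$ the kernel differs from $K(x_i,x_{i-1})$ by $O(D^{-\delta}r^{-n})$. It suffices to fix $D$ large.
\end{proof}

If $T$ is bounded on $X$, applying \eqref{arrow} along a chain from $Q$ to itself gives \eqref{single}. Thus $\mu_N$ and $\kappa_N$ are finite. In place of \eqref{sq} we shall use the following two estimates, which are proved in Section~\ref{lower}.

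\begin{proposition}\label{propA}
Let $T$ be bounded on $X$. There is $0<\eta\le\frac12$, depending only on $n$ and $T$, such that $\mu_N\lesssim\kappa_N(\eta)^2$.
\end{proposition}

For a cube $Q$, put $\rho_Q(x)=(1+|x-c_Q|/\ell(Q))^{-1}$.

\begin{proposition}\label{propB}
Let $T$ be bounded on $X$ and let $0<\eta\le\frac12$. There are $C$ and $m_0$ with the following property. If $\cS$ is a finite dyadic $\eta$-sparse family, $b_Q>0$, and
$$
f=\sum_{Q\in\cS}b_Q\chi_{E_Q},\qquad\cB=\sum_{Q\in\cS}b_Q\rho_Q^{\,n+\delta/2},
$$
then, for every integer $m\ge m_0$,
$$
\Big\|\Big(\sum_{Q\in\cS}b_Q^2\chi_Q\Big)^{1/2}\Big\|\le Cm^C\big(\|f\|+2^{-m\delta/2}\|\cB\|\big).
$$
\end{proposition}

The loss in this estimate is polynomial in $m$, whereas the error is exponentially small. This is what allows us to bound $\kappa_N$ in terms of its own logarithm.

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{indices}, (ii) and (iii) are equivalent. For each Calder\'on-Zygmund operator $T'$ and $f\in L^\infty_c$ there is an $\eta_n$-sparse family with $|T'f|\lesssim A_\cS f$ a.e.\ (see \cite{L16}, and also \cite{CR,LN}). So (iii) implies (iv), which contains (i).

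Assume (i). Take $\eta$ from Proposition~\ref{propA} and write $\kappa=\kappa_N(\eta)$, $\mu=\mu_N$. Let $\cS$ be a dyadic $6^{-n}\eta$-sparse family of at most $N$ cubes, and define $f$ and $\cB$ as in Proposition~\ref{propB}. Since $2^{-jn}b_Q\lesssim\av{b_Q\chi_{E_Q}}_{2^jQ}$,
$$
\cB\lesssim\sum_{j\ge0}2^{-j\delta/2}\sum_{Q\in\cS}\av{b_Q\chi_{E_Q}}_{2^jQ}\,\chi_{2^jQ}.
$$
By Lemma~\ref{stop}, \eqref{km} and Proposition~\ref{propA}, we have $\|\cB\|\lesssim\kappa\mu\|f\|\lesssim\kappa^3\|f\|$. Apply Proposition~\ref{propB} with $m=m_0+\lceil6\delta^{-1}\log_2\kappa\rceil$. The hypothesis of Lemma~\ref{square} then holds with $\lambda\lesssim(1+\log\kappa)^C$, and hence
$$
\kappa\lesssim(1+\log\kappa)^{2C}.
$$
Since $\kappa$ is finite, it is bounded independently of $N$, and so is $\mu$. Now \eqref{km} and Theorem~\ref{indices} give (ii) and the boundedness of $M$.
\end{proof}

\begin{remark}\label{ext}
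Under the conditions of Theorem~\ref{main}, applying (iii) to the family $\{2^jQ\}_{j\ge0}$ shows that $\int|f(x)|(1+|x|)^{-n}dx<\infty$ for every $f\in X$. Let $f_k$ be the restriction of $f$ to $\{|x|\le k,\ |f|\le k\}$. By the weak type $(1,1)$ of $T$ and the size condition, $Tf_k$ converges locally in measure. The Fatou property shows that the limit $Tf$ satisfies $\|Tf\|\lesssim\|f\|$. For $T=H$ this limit is the usual principal value, so $H$ is also bounded in the sense required in \cite{AACS}.
\end{remark}

Let us now see that the hypothesis on $T$ is optimal for homogeneous kernels.

\begin{proposition}\label{sharp}
Let $T$ be a Calder\'on-Zygmund operator with $K(x,y)=k(x-y)$, where $k$ is homogeneous of degree $-n$, and let $U=\{z\neq0:k(z)\ne0\}$. If $U$ is contained in no half-space $\{z\cdot e\ge0\}$, $e\ne0$, then $T$ is non-degenerate. Otherwise, there is a Banach function space on which $T$ is bounded and $M$ is not.
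\end{proposition}

\begin{proof}
In the first case $0$ belongs to the convex hull of the cone $U$, so $z_1+\dots+z_l=0$ for some $z_i\in U$. Dilating these vectors gives the required chains. If $U\subset\{z\cdot e\ge0\}$, the values of $Tf$ on $\{x\cdot e<s\}$ depend only on the values of $f$ there. Hence
$$
\int_{x\cdot e<s}|Tf|^2\lesssim\int_{x\cdot e<s}|f|^2,\qquad s\in\R.
$$
Integrating against $\exp(-s)\,ds$ shows that $T$ is bounded on $L^2(\exp(-x\cdot e)\,dx)$. This space contains $\chi_Q$ but not $M\chi_Q$.
\end{proof}

We do not settle whether Definition~\ref{nd} is also necessary for kernels which are not homogeneous, or whether Theorem~\ref{convex} holds without $r$-convexity.

\section{Lower bounds for non-degenerate singular integrals}\label{lower}

Both propositions are proved by constructing test functions. Random signs would make $|Tg|$ large only with positive probability, which is of no use without convexity, so the signs will be chosen one at a time. For the first proposition we proceed from small cubes to large ones, and for the second in the opposite direction.

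\begin{proof}[Proof of Proposition~\ref{propA}]
Write $\mu=\mu_N$. Let $f,\cS,v$ be as in Lemma~\ref{rdf}, with $\cS$ dyadic, and set
$$
v_Q^*=\sum_{j\ge0}2^{-j\delta/2}\av v_{2^jQ}.
$$
Let $0<\ep<1$ and $\theta=\ep\mu^{-1/2}$. Only the constants denoted by $C_\ep$ will depend on $\ep$. Take $\Gamma\ge8$ with $\Gamma^{-\delta/2}\le\ep$. Split $\cS$ into $C_\ep$ classes so that, within a class, different side lengths have ratio at least $\Gamma$, and different cubes of the same side $\ell$ have centres at distance at least $\Gamma\ell$. We fix a class and list its cubes in order of nondecreasing size.

For each $Q$ choose $Q'$ with $2Q\to Q'$, and let $z$ be the associated number, so that $|z|\approx|Q|^{-1}$. Choose a vector $y_Q$, of length a fixed large multiple of $\ell(Q)$, such that $|K(x+y_Q,y)|\le|z|/4$ on $Q'\times2Q$. Both $Q'$ and $Q'+y_Q$ lie in $C_2Q$, for a constant $C_2$ depending only on $n$ and $T$. Put
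$$
\Delta_Qg(x)=Tg(x)-Tg(x+y_Q),\qquad x\in Q'.
$$
On $Q'\times2Q$, the kernel of $\Delta_Q$ differs from $z$ by at most $|z|/2$. For $y$ outside a fixed dilate $C_3Q$ it is $O(\ell(Q)^\delta|y-c_Q|^{-n-\delta})$. Finally, take $\phi_Q$ with $\chi_Q\le\phi_Q\le\chi_{2Q}$ and Lipschitz constant at most $2/\ell(Q)$.

\medskip\noindent
\emph{Step 1: choice of the signs.} We choose inductively $s_Q\in\{-1,0,1\}$. Writing $\psi_Q=\sum_{P\text{ before }Q}s_P\phi_P$, we require that
\begin{equation}\label{R1}
s_Q\int\phi_Q\psi_Qv\le0
\end{equation}
and that, on at least half of $Q'$,
\begin{equation}\label{R2}
\big|\Delta_Q\big(ve^{i\theta(\psi_Q+s_Q\phi_Q)}\big)\big|\ge t_Q:=\theta\big(c\av v_Q-C\ep v_Q^*\big).
\end{equation}
Here $c,C>0$ are constants to be fixed in a moment.

Suppose that this has been done for the cubes before $Q$. If $P'$ comes before $P$ and $2P'$ meets $2P$, then $\ell(P')\le\ell(P)/8$ and so $4P'\subset4P$. Let $\widetilde\psi$ be the sum of $s_P\phi_P$ over the cubes $P$ before $Q$ with $4P\subset4Q$. Then $\widetilde\psi=\psi_Q$ on $2Q$. Moreover, for each $P$ in this sum, the terms preceding it add up to $\psi_P$ on $2P$. Expanding $\widetilde\psi^{\,2}$ and using \eqref{R1} and \eqref{carl}, we get
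\begin{equation}\label{L2}
\int_{2Q}\psi_Q^2v\le\sum_{P\in\cS,\,P\subset4Q}v(2P)\lesssim\mu\,v(4Q).
\end{equation}
The functions $d^\pm=ve^{i\theta\psi_Q}(e^{\pm i\theta\phi_Q}-1)$ satisfy
$$
|d^\pm\mp i\theta\phi_Qv|\le\theta^2(1+|\psi_Q|)v\chi_{2Q}.
$$
By \eqref{L2} and the Cauchy-Schwarz inequality, the right-hand side has integral $O(\theta\ep\,v(4Q))$. The estimate for the kernel of $\Delta_Q$ now gives $|\Delta_Qd^\pm|\ge2t_Q$ on $Q'$, for suitable $c$ and $C$.

If $s_Q=0$ satisfies \eqref{R2} on half of $Q'$, we choose it. Otherwise, by the triangle inequality, both $s_Q=1$ and $s_Q=-1$ do so, and one of them satisfies \eqref{R1}.

\medskip\noindent
\emph{Step 2: effect of the later cubes.} Let $g=v\exp(i\theta\sum_Ps_P\phi_P)$, the sum being over the whole class. Fix $Q$, and put $\ell=\ell(Q)$ and $\omega=\sum_{P\text{ after }Q}s_P\phi_P$. The cubes of a given side $\ell'\ge\Gamma\ell$ contribute at most $2\min(1,|y-c_Q|/\ell')$ to $|\omega(y)-\omega(c_Q)|$. Those of side $\ell$ contribute at most $1$, and nothing if $|y-c_Q|<(\Gamma-1)\ell$. Summing over the dyadic sizes,
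$$
|\omega(y)-\omega(c_Q)|\lesssim\Big(\frac{|y-c_Q|}{\Gamma\ell}\Big)^{\delta/2}\le\ep\Big(\frac{|y-c_Q|}{\ell}\Big)^{\delta/2}.
$$
Therefore $h=e^{-i\theta\omega(c_Q)}g-ve^{i\theta(\psi_Q+s_Q\phi_Q)}$ satisfies
$$
|h(y)|\lesssim\theta\ep\,(|y-c_Q|/\ell)^{\delta/2}v(y).
$$
Use the weak type $(1,1)$ of $T$ for $h\chi_{C_3Q}$, and the decay of the kernel of $\Delta_Q$ for the rest of $h$. It follows that $|\Delta_Qh|\lesssim\theta\ep v_Q^*$ on at least three quarters of $Q'$. Together with \eqref{R2}, this shows that $|\Delta_Qg|\ge2a_Q$ on at least a quarter of $Q'$, where
$$
a_Q=\tfrac\theta2\big(c\av v_Q-C'\ep v_Q^*\big)_+ .
$$
Hence the set $G_Q=\{x\in C_2Q:|Tg(x)|\ge a_Q\}$ has measure at least $|Q|/8$.

\medskip\noindent
\emph{Step 3: conclusion.} Following the same order, choose pairwise disjoint sets $\widetilde E_Q\subset G_Q$ with $|\widetilde E_Q|=\eta|C_2Q|$. This is possible if $\eta$ is small in terms of $n$ and $C_2$. Indeed, the earlier cubes $P$ for which $C_2P$ meets $C_2Q$ lie in $3C_2Q$, so their measures add up to at most $2|3C_2Q|$. Since $|g|=v$,
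$$
\Big\|\sum_Qa_Q\chi_Q\Big\|\le\kappa_N\Big\|\sum_Qa_Q\chi_{\widetilde E_Q}\Big\|\le\kappa_N\|Tg\|\lesssim\kappa_N\|v\| .
$$
Taking all the classes into account, we have
$$
c\,M_\cS v\le\frac2\theta\sum_{Q\in\cS}a_Q\chi_Q+C'\ep\sum_{j\ge0}2^{-j\delta/2}\max_{Q\in\cS}\av v_{2^jQ}\chi_Q .
$$
Each maximum has quasi-norm at most $\mu\|v\|$. By Lemmas~\ref{stop} and \ref{rdf} and the Fatou property,
$$
\mu\le C_\ep\kappa_N\mu^{1/2}+C''\ep\mu .
$$
The result follows by fixing $\ep$ with $C''\ep\le\frac12$.
\end{proof}

Proposition~\ref{propB} will be obtained by iterating the next lemma. The device in Step 3 of its proof, taking each increment orthogonal to the sum already constructed, is borrowed from Uchiyama's constructive proof of the Fefferman-Stein decomposition \cite{U}.

\begin{lemma}\label{transfer}
Let $\cS$, $b_Q$, $f$ and $\cB$ be as in Proposition~\ref{propB}, and fix $\sigma>0$ small enough in terms of $\eta$ and $T$. Suppose that for each $Q\in\cS$ we are given cubes $P_Q\to P_Q'$ of side $\sigma\ell(Q)$ contained in $2Q$, and a set $F_Q\subset P_Q$ with $|F_Q|\ge\eta|P_Q|$. Then, for $m\ge m_0(\sigma,\eta,n)$,
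$$
\Big\|\Big(\sum_Qb_Q^2\chi_{P'_Q}\Big)^{1/2}\Big\|\lesssim m^{3/\nu}\Big(\big\|\max_Qb_Q\chi_{F_Q}\big\|+\|f\|+2^{-m\delta/2}\|\cB\|\Big),
$$
with a constant independent of $m$.
\end{lemma}

\begin{proof}
Let $R=2^m$. The \emph{block} $B(Q)$ of $Q$ is its dyadic ancestor of side $R\ell(Q)$.

\medskip\noindent
\emph{Step 1: splitting the family.} For a block $B$, let $b_B^*$ be the largest $b_Q$ with $B(Q)=B$. The corresponding cube satisfies $\rho_Q\gtrsim R^{-1}$ on $2B$. Hence the cubes with $b_Q<R^{-n-2}b^*_{B(Q)}$ satisfy
$$
\sum b_Q\chi_{2Q}\lesssim R^{-n-2}\sum_Bb_B^*\chi_{2B}\lesssim R^{-1}\cB,
$$
and may be discarded. Let $\Gamma\ge8$ be a large integer, independent of $m$. We split the other cubes into $O(m^3)$ classes, each with the following properties.
\begin{enumerate}
\item[(a)] Different side lengths have ratio at least $R^4$.
\item[(b)] Different cubes of the same side $\ell$ have centres at distance at least $\Gamma\ell$. Their blocks either coincide or have disjoint triples.
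\item[(c)] If $B(P)=B(Q)$, then $b_P\le2b_Q$.
\item[(d)] Let $Z_Q$ be the union of the cubes $R^3P$, where $P$ is in the class and $\ell(P)<\ell(Q)$. Then $|Z_Q\cap2Q|\le R^{-n}|3Q|$.
\end{enumerate}
Property (a) costs $O(m)$ classes and (b) costs $O(1)$. Property (c) costs $O(m)$, by sorting according to $\lfloor\log_2(b^*_{B(Q)}/b_Q)\rfloor$.

To get (d), we may assume by the three lattice theorem that the triples $3Q$ form a dyadic family. The generation of $3Q$ is the number of triples strictly containing it. By sparseness, $\sum_{3P\subset3Q}|3P|\le3^n\eta^{-1}|3Q|$. So, with $k_0=\lceil2\cdot3^n/\eta\rceil$, the triples $k_0$ generations below $3Q$ cover at most half of it. Those which are $4nmk_0$ generations below $3Q$ thus have total measure at most $R^{-4n}|3Q|$. Sort the cubes by their generation modulo $4nmk_0$. If $P$ is in the class of $Q$, $\ell(P)<\ell(Q)$ and $R^3P$ meets $2Q$, then $3P\subset3Q$ by (a). Hence $3P$ lies in a triple $V$ exactly $4nmk_0$ generations below $3Q$, and $R^3P\subset R^3V$. This proves (d).

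From now on all cubes belong to one class.

\medskip\noindent
\emph{Step 2: the building blocks.} Let $D=(\eta/4)^{1/n}\sigma^{-1}$, so that $|DP'_Q|=\eta|Q|/4$. Put
$$
F=F_Q\setminus Z_Q,\qquad E=E_Q\setminus(Z_Q\cup DP_Q'),\qquad h_Q=\chi_F-\frac{|F|}{|E|}\chi_E .
$$
By (d), if $m$ is large and $\sigma$ is small, then $|F|\ge\eta|P_Q|/2$ and $|E|\ge\eta|Q|/2\ge|F|$. Thus $|h_Q|\le\chi_{F_Q\cup E_Q}$ and $\int h_Q=0$. By (b) and the removal of $Z_Q$, no two of the functions $h_Q$ are nonzero at the same point. The cancellation gives
\begin{equation}\label{decay}
|Th_Q|\lesssim\rho_Q^{\,n+\delta}\quad\mbox{outside }4Q .
\end{equation}
On $P'_Q$, by \eqref{arrow} and the size condition,
$$
|Th_Q|\ge\frac{|F|}{|P_Q|}\Big(\frac34c_1-CD^{-n}\Big)\ge\frac{c_1\eta}4,
$$
provided that $\sigma$ is small. For a block $B$, let $\Psi_B=\sum_{B(Q)=B}b_QTh_Q$. By (b), (c) and \eqref{decay}, the other cubes of the block contribute $O(\Gamma^{-n-\delta}b_Q)$ on $2Q$. We fix $\Gamma$ so large that
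\begin{equation}\label{signal}
|\Psi_{B(Q)}|\ge\frac{c_1\eta}8\,b_Q\quad\mbox{on }P_Q'.
\end{equation}

\medskip\noindent
\emph{Step 3: orthogonal increments.} Let $\ell_1>\dots>\ell_J$ be the side lengths in the class, and call a block of side $R\ell_j$ a $j$-block. If $B$ is a $j$-block, $x\in3B$ and $\ell(Q)>\ell_j$, then
\begin{equation}\label{hole}
h_Q(y)=0\quad\mbox{for }|y-x|<R^3\ell_j/4 .
\end{equation}
Indeed, these points $y$ lie in $R^3P\subset Z_Q$ for any $P$ in the class with $B(P)=B$. In particular $Th_Q$ is continuous on $3B$. We can therefore define $\C^2$-valued functions by
$$
S_0=0,\qquad S_j=S_{j-1}+\sum_{j\text{-blocks }B}\Psi_B\,\xi_B,
$$
where $\xi_B\in\C^2$ is a unit vector orthogonal to $S_{j-1}(c_B)$. Norms in $\C^2$ are Euclidean. Then $S_J=Tg$ componentwise, where $g=\sum_Qb_Qh_Q\xi_{B(Q)}$, and
\begin{equation}\label{gsize}
|g|\le\max_Qb_Q\chi_{F_Q}+f .
\end{equation}

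Fix $x$. Call $j$ \emph{active} if $x\in3B_j$ for some $j$-block $B_j$, which is unique by (b). For every $j$, let $p_j$ be the sum of $|\Psi_B(x)|$ over the $j$-blocks with $x\notin3B$. A cube $Q$ of such a block has $\rho_Q(x)\le R^{-1}$, so \eqref{decay} gives
\begin{equation}\label{pj}
\sum_jp_j\lesssim R^{-\delta/2}\cB(x).
\end{equation}
For active $j$, let $q_j=|S_{j-1}(x)-S_{j-1}(c_{B_j})|$. We claim that
\begin{equation}\label{qj}
\sum_{j\text{ active}}q_j\lesssim R^{-2\delta}\cB(x).
\end{equation}
To see this, fix $Q$, and let $j_0$ be the first active index with $\ell_{j_0}<\ell(Q)$, if there is one. Put $d=R^3\ell_{j_0}/4\le\ell(Q)$. For active $j\ge j_0$ we have $|x-c_{B_j}|\le2R\ell_j\le d/2$. By \eqref{hole} for $j_0$ and the regularity of $K$,
\begin{align*}
|Th_Q(x)-Th_Q(c_{B_j})|&\lesssim(R\ell_j)^\delta\int_{2Q\cap\{|y-x|\ge d\}}\frac{dy}{|x-y|^{n+\delta}}\\
&\lesssim\Big(\frac{R\ell_j}d\Big)^\delta\rho_Q(x)^{n+\delta}.
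\end{align*}
The sum over $j\ge j_0$ is $O(R^{-2\delta}\rho_Q(x)^{n+\delta})$. Multiplying by $b_Q$ and summing over $Q$ gives \eqref{qj}.

If $j$ is not active, then $|S_j(x)|\ge|S_{j-1}(x)|-p_j$. If $j$ is active, the choice of $\xi_{B_j}$ gives
\begin{align*}
|S_j(x)|&\ge\big(|S_{j-1}(c_{B_j})|^2+|\Psi_{B_j}(x)|^2\big)^{1/2}-q_j-p_j\\
&\ge\big(|S_{j-1}(x)|^2+|\Psi_{B_j}(x)|^2\big)^{1/2}-2q_j-p_j .
\end{align*}
The function $s\mapsto(s^2+a^2)^{1/2}$ is increasing and $1$-Lipschitz on $[0,\infty)$. By induction, \eqref{pj} and \eqref{qj},
$$
\Big(\sum_{j\text{ active}}|\Psi_{B_j}(x)|^2\Big)^{1/2}\le|Tg(x)|+CR^{-\delta/2}\cB(x).
$$
For each $j$, at most one cube $Q$ of side $\ell_j$ has $x\in P'_Q$. In that case $j$ is active and $B_j=B(Q)$. So, by \eqref{signal},
$$
\Big(\sum_Qb_Q^2\chi_{P'_Q}\Big)^{1/2}\lesssim|Tg|+R^{-\delta/2}\cB\quad\mbox{a.e.}
$$
Use the boundedness of $T$ and \eqref{gsize}, and sum over the $O(m^3)$ classes by means of \eqref{AR}.
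\end{proof}

\begin{proof}[Proof of Proposition~\ref{propB}]
Fix a small $\sigma$ with $1/\sigma\in\mathbb N$, and divide each $Q\in\cS$ into $\sigma^{-n}$ equal cubes. One of them, $P_Q^0$, satisfies $|E_Q\cap P^0_Q|\ge\eta|P_Q^0|$. Starting from it, we visit all these subcubes by passing from a cube to a neighbouring one. Lemma~\ref{chain} then gives a chain
$$
P_Q^0\to P_Q^1\to\dots\to P_Q^{L_Q},\qquad L_Q\le L,
$$
in which every subcube occurs with a positive index. Here $L$ depends only on $\sigma$, $n$ and $L_0$. All cubes of the chain are within distance $O(\sigma\ell(Q))$ of $Q$, so they lie in $2Q$ if $\sigma$ is small. Let
$$
Y_k=\Big\|\Big(\sum_{Q:\,L_Q\ge k}b_Q^2\chi_{P_Q^k}\Big)^{1/2}\Big\|,\qquad Y=\|f\|+2^{-m\delta/2}\|\cB\| .
$$
Lemma~\ref{transfer} with $F_Q=E_Q\cap P_Q^0$ gives $Y_1\lesssim m^{3/\nu}Y$. Applied with $F_Q=P_Q^k$ to the cubes with $L_Q>k$, it gives $Y_{k+1}\lesssim m^{3/\nu}(Y_k+Y)$. The quantity to be estimated is $O(Y_1+\dots+Y_L)$, and hence $O(m^{3L/\nu}Y)$.
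\end{proof}

\section{The Boyd theorem for $\Lambda^p_u(w)$}

Let $u$ be a positive, locally integrable function on $\R^n$, and let $w$ be a weight on $(0,\infty)$. We assume that $W(r)=\int_0^rw$ is positive and finite, and that $W(2r)\lesssim W(r)$. For $0<p<\infty$, the spaces $\Lambda^p_u(w)$ and $\Lambda^{p,\infty}_u(w)$ are the quasi-Banach function spaces (see \cite{CRS}) given by
\begin{align*}
\|f\|_{\Lambda^p_u(w)}^p&=p\int_0^\infty\lambda^{p-1}W\big(u(\{|f|>\lambda\})\big)\,d\lambda,\\
\|f\|_{\Lambda^{p,\infty}_u(w)}^p&=\sup_{\lambda>0}\lambda^pW\big(u(\{|f|>\lambda\})\big).
\end{align*}
By \eqref{level} and monotone convergence, for both spaces
\begin{equation}\label{PhiW}
\Phi(t)^p=\sup_E\frac{W(u(E^{(t)}))}{W(u(E))},\qquad\varphi(t)^p=\inf_E\frac{W(u(E^{(t)}))}{W(u(E))},
\end{equation}
where $E$ runs over the bounded sets of positive measure. In particular, the two spaces have the same indices.

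The condition $w\in B^*_\infty$ means that $\int_0^rW(s)\,ds/s\lesssim W(r)$. By \cite[Proposition 2.6]{AACS}, it holds if and only if, for some $\gamma>0$,
\begin{equation}\label{Bstar}
W(sr)\lesssim s^\gamma W(r),\qquad0<s<1,\ r>0 .
\end{equation}

For $T=H$ and $p>1$, the part of the next theorem concerning $\Lambda^p_u(w)$ is \cite[Theorem 5.5]{AACS}. The necessity of (i) and (ii) for $H$ on $\Lambda^p_u(w)$, for all $p$, goes back to \cite{ACS}, and condition (iii) comes from \cite{CRS}.

\begin{theorem}\label{lorentz}
Let $0<p<\infty$ and let $T$ be a non-degenerate Calder\'on-Zygmund operator on $\R^n$. Then $T$ is bounded on $\Lambda^p_u(w)$ if and only if it is bounded on $\Lambda^{p,\infty}_u(w)$, and this happens exactly when:
\begin{enumerate}
\item[(i)] $u\in A_\infty$;
\item[(ii)] $w\in B^*_\infty$;
\item[(iii)] there is $0<q<p$ such that, for all finite families of disjoint cubes $Q_j$ and sets $S_j\subset Q_j$ of positive measure,
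$$
\frac{W\big(u(\bigcup_jQ_j)\big)}{W\big(u(\bigcup_jS_j)\big)}\lesssim\max_j\Big(\frac{|Q_j|}{|S_j|}\Big)^q .
$$
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{main} and \eqref{PhiW}, we must show that (i)--(iii) together are equivalent to the estimates $\Phi(t)^p\lesssim t^{-q}$ and $\varphi(t)^p\gtrsim t^{-\gamma}$, for some $0<q<p$ and $\gamma>0$.

Assume these estimates. Since $\bigcup_jQ_j\subset(\bigcup_jS_j)^{(t)}$ for $t<\min_j|S_j|/|Q_j|$, we get (iii). If $E\subset Q$ and $|E|\le t|Q|$, then $E^{(t)}\subset3Q\subset Q^{(4^{-n})}$, and so
\begin{equation}\label{EQ}
W(u(E))\lesssim t^\gamma W(u(Q)).
\end{equation}
As $W$ is doubling, this forces $u(E)\le u(Q)/2$ when $t$ is small. Thus $u\in A_\infty$. In particular $u$ is doubling and $u(\R^n)=\infty$, so every $r>0$ equals $u(Q)$ for some cube $Q$. The concentric cube $E$ with $|E|=t|Q|$ satisfies $u(E)\gtrsim t^Du(Q)$, for a fixed $D>0$. Now \eqref{EQ} gives \eqref{Bstar} with exponent $\gamma/D$.

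Conversely, assume (i)--(iii), and let $Q_j$ be the maximal dyadic cubes in which a bounded set $E$ has density greater than $4^{-n}t$. They cover $E$ up to a null set, and $E^{(t)}\subset\bigcup_j3Q_j$. Since $u$ and $W$ are doubling, (iii) with $S_j=E\cap Q_j$ gives $\Phi(t)^p\lesssim t^{-q}$. Next, use the maximal dyadic cubes for the density $t$. They lie in $E^{(t)}$ and satisfy $|E\cap Q_j|\le2^nt|Q_j|$. By (i), $u(E)\lesssim t^au(E^{(t)})$ for some $a>0$. Then \eqref{Bstar} yields $\varphi(t)^p\gtrsim t^{-a\gamma}$.
\end{proof}

Finally, let $n=1$. The upper index used in \cite{AACS} coincides with $\alpha_X$, by \cite{LP}. The lower index there is $\lim_{t\to0^+}\log\underline{W_u}(t)/(p\log t)$, where $\underline{W_u}(t)$ is the supremum of $W(u(\bigcup_jS_j))/W(u(\bigcup_jI_j))$ over finite families of disjoint intervals $I_j$ and sets $S_j\subset I_j$ with $|S_j|<t|I_j|$.

\begin{corollary}
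With the indices of \cite{AACS}, and for every $0<p<\infty$,
$$
H:\Lambda^p_u(w)\longrightarrow\Lambda^p_u(w)\mbox{ is bounded}\quad\iff\quad\alpha_{\Lambda^p_u(w)}<1\ \mbox{ and }\ \beta_{\Lambda^p_u(w)}>0 .
$$
\end{corollary}

\begin{proof}
By Theorem~\ref{main} and Remark~\ref{ext}, it suffices to check that the two lower indices agree when $\alpha_X<1$. Each component $I$ of $E^{(t)}$ satisfies $|E\cap I|\le t|I|$, and hence $\varphi(t)^{-p}\le\underline{W_u}(2t)$.

For the opposite estimate, let $E=\bigcup_jS_j$ and $G=\bigcup_jI_j$, with $|S_j|<t|I_j|$. An interval $J$ with $|E\cap J|>3t|J|$ must meet some $I_j$ longer than $J$, since otherwise all the $I_j$ meeting $J$ would lie in $3J$. Then $J\subset3I_j$. Thus $E^{(3t)}\subset G^{(1/4)}$, and \eqref{PhiW} gives $\underline{W_u}(t)\le\Phi(1/4)^p\varphi(3t)^{-p}$.
\end{proof}

\end{document}
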